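\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}

\title{The perimeter of pinned path spaces over rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
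\maketitle

\begin{abstract}
We study the set of pinned paths that stay in a domain of $\R^d$. For every domain that is regular for the Dirichlet problem, we express the Gaussian perimeter of this set, finite or infinite, through the interior gradient of the Dirichlet heat kernel. The perimeter is finite under a uniform exterior cone condition, and thus for all bounded Lipschitz domains. For a bounded simply connected planar domain with Riemann map $\phi$, it is finite exactly when $1/\phi'$ is in the Hardy space $H^1$. For any domain for which the perimeter is finite, the reflecting Ornstein--Uhlenbeck process is reflected only at paths that touch the boundary once.
\end{abstract}

\section{Introduction}
In \cite{HU}, Hino and Uchida gave a geometric condition on a domain under which the pinned paths confined to it form a set of finite perimeter. We fix some notation in order to describe it. Let $\Om\ne\R^d$ be a domain in $\R^d$, possibly unbounded, let $a,b\in\Om$, and put
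\begin{align*}
W&=\{w\in C([0,1]\to\R^d)\mid w_0=a,\ w_1=b\},\\
U&=\{w\in W\mid w_t\in\Om\text{ for all }t\in[0,1]\},\\
\partial'U&=\{w\in\partial U\mid w_t\in\partial\Om\text{ for exactly one }t\}.
\end{align*}
The space $W$ carries the uniform topology and the pinned Wiener measure $\mu$, and $\partial U$ is the boundary of the open set $U$.

Explicit integration by parts formulas on $U$ are due to Zambotti~\cite{Za} for a half-line and to Hariya~\cite{Ha} for smooth bounded domains. Hariya's boundary term involves normal derivatives of the Dirichlet heat kernel. The main theorem of \cite{HU} assumes only the uniform exterior ball condition, and it has two conclusions.
\begin{enumerate}
\item[(a)] The indicator $1_U$ is a BV function. Hence the reflecting Ornstein--Uhlenbeck process has a Skorokhod representation.
\item[(b)] The set $\partial U\setminus\partial'U$ has zero capacity. Hence the surface measure is carried by $\partial'U$.
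\end{enumerate}
The closest later work known to us is by Hino~\cite{Hi}, who treats paths with a free endpoint. He allows the exterior ball condition to degenerate on a closed set of zero $(d-4)$-dimensional Riesz capacity, and proves (b) and a version of (a) with ``locally BV'' in place of ``BV.'' The exceptional set must be empty if $d\le3$, and a re-entrant edge of a polyhedron is excluded in every dimension. The related boundary crossing estimates of McKinlay and Borovkov~\cite{MB} also use exterior balls. These arguments rest on the fact that the survival probability from a point is at most a multiple of its distance to the boundary, which already fails in a non-convex polygon. We know of no earlier necessary condition on $\Om$ for (a).

Our aim is a condition that is both necessary and sufficient. For every Dirichlet regular domain we prove that the perimeter of $U$ is equal to
\[
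\sup_T\E\bigl[\sqrt{T(1-T)}\,|\nabla_xu(T,w_T)|;\ T<\tau\wedge1\bigr].
\]
Here $u(t,x)$ is the probability that the pinned motion stays in $\Om$ when started from $x$ at time $t$, $\tau$ is the exit time from $\Om$, and $T$ runs over stopping times. We show that (a) and (b) both hold when exterior balls are replaced by exterior cones. For bounded simply connected planar domains, (a) turns out to be equivalent to $1/\phi'\in H^1$, and it implies (b). Thus (a) is false for a cardioid but true for certain other inward cusps. We also show that the statement about the surface measure in (b) follows from (a) for every domain. Finally, we prove that the domains with spikes considered in \cite{Hi} all have BV indicators, contrary to the expectation expressed there.

Section~2 contains the definitions and the main theorem. Section~3 collects the estimates for Brownian motion, and Section~4 proves the theorem. Cusps, spikes and the questions left open are discussed in Section~5.

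\section{Framework and the main result}
We follow \cite{FH} for BV functions. Let $H_0$ be the Hilbert space of absolutely continuous $h\colon[0,1]\to\R^d$ with $h(0)=h(1)=0$ and $|h|_{H_0}^2=\int_0^1|\dot h|^2\,dt<\infty$. With $g_t(s)=s\wedge t-st$, we have
\[
\la g_te,h\ra_{H_0}=e\cdot h(t),\qquad |g_te|_{H_0}=\sqrt{t(1-t)}\,|e|,\qquad e\in\R^d.
\]
Subtracting the linear path from $a$ to $b$ identifies $(W,H_0,\mu)$ with an abstract Wiener space, and we make this identification throughout. The dual space $W^*\subset H_0$ contains all piecewise linear elements of $H_0$. For $h\in W^*$, let $\hat h(w)=\int_0^1\dot h\cdot dw$ be the corresponding function on $W$. We write $\E$ for integration against $\mu$.

Let $\cF C_b^1$ consist of the functions $f(\hat h_1,\dots,\hat h_m)$ with $f\in C_b^1(\R^m)$ and $h_i\in W^*$. For a finite sum $Y=\sum_iF_ih_i$ with $F_i\in\cF C_b^1$ and $h_i\in W^*$, put $\nabla^*Y=\sum_i(F_i\hat h_i-\partial_{h_i}F_i)$. The variation of a bounded measurable function $\rho$ is
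\[
V(\rho)=\sup\{\E[\rho\,\nabla^*Y]\mid Y\text{ as above},\ |Y|_{H_0}\le1\},
\]
and $\rho\in BV(W)$ means $V(\rho)<\infty$. The number $V(1_U)$ is the \emph{perimeter} of $U$. By its definition, $V$ is lower semicontinuous under bounded a.e.\ convergence, and $V(\rho)\le\E|\nabla\rho|_{H_0}$ for $\rho$ in the Sobolev space $\D^{1,2}$.

Since $U$ is open, the form
\[
\cE(f,g)=\frac12\int_U\la\nabla f,\nabla g\ra_{H_0}\,d\mu,\qquad f,g\in\cF C_b^1,
\]
is closable on $L^2(\overline U,1_U\mu)$, and its closure $(\cE,\cF)$ is a quasi-regular, local, conservative Dirichlet form \cite[Theorem~2.1 and p.~230]{Fu}. Its diffusion $(X_t,P_w)$ is the reflecting Ornstein--Uhlenbeck process, and $\cp$ denotes its capacity. We use two known results.

\begin{thm}[{\cite[Theorems~3.9, 3.15, 4.2]{FH}}]\label{th:FH}
Let $1_U\in BV(W)$. There are a finite Borel measure $\nu$ carried by $\partial U$ and a Borel map $\sg\colon W\to H_0$ with $|\sg|_{H_0}=1$ $\nu$-a.e.\ such that
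\begin{equation}\label{eq:ibp}
\E[1_U\nabla^*Y]=\int\la Y,\sg\ra_{H_0}\,d\nu
\end{equation}
for all $Y$ as above. The measure $\nu$ is smooth for $(\cE,\cF)$. If $A$ is the additive functional with Revuz measure $\nu$, then for q.e.\ $w$, $P_w$-a.s.,
\begin{equation}\label{eq:sk}
X_t=X_0+B_t-\frac12\int_0^tX_s\,ds+\frac12\int_0^t\sg(X_s)\,dA_s,\qquad t\ge0,
\end{equation}
where $B$ is a Brownian motion on the abstract Wiener space.
\end{thm}
Approximating $\sg$ in $L^1(\nu)$ by fields $Y$ with $|Y|_{H_0}\le1$ shows that $\nu(W)=V(1_U)$.

\begin{thm}[\cite{ES}]\label{th:ES}
If $F\colon W\to\R$ is Lipschitz with constant $L$ for the uniform norm, then $F\in\D^{1,2}$ and $|\nabla F|_{H_0}\le L$ a.e.
\end{thm}

Let $p_t(x,y)$ be the transition density of Brownian motion $(\om_t,\hat P_x)$ on $\R^d$. For an open set $D$, let $p_t^D(x,y)$ be the density of the motion killed on leaving $D$, extended by zero. Put
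\[
u(t,x)=\frac{p^\Om_{1-t}(x,b)}{p_{1-t}(x,b)},\qquad 0\le t<1,\ x\in\R^d.
\]
This function is smooth and positive on $[0,1)\times\Om$. For both $w$ and $\om$, let $\tau$ be the first exit time from $\Om$, with $\inf\emptyset=\infty$. Let $\cB_t$ be the $\sg$-field on $W$ generated by $w_s$, $s\le t\wedge1$. Stopping times refer to $\{\cB_{t+}\}$ and may be infinite. Define
\[
Z_t=\begin{cases}\sqrt{t(1-t)}\,|\nabla_xu(t,w_t)|&\text{if }t<\tau\wedge1,\\0&\text{otherwise,}\end{cases}
\qquad\quad
\Lambda=\sup_T\E[Z_T]\in[0,\infty],
\]
where $T$ runs over all stopping times.

As usual, $\Om$ is \emph{regular} if each of its boundary points is regular for the Dirichlet problem. We write $\dl(x)=\dist(x,\R^d\setminus\Om)$, and $B(z,r)$ is a closed ball. A set $K$ is \emph{star-shaped with respect to a ball} if it contains every segment from a point of $K$ to a point of that ball.

\begin{dfn}\label{def}
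\begin{enumerate}
\item[(i)] $\Om$ has \emph{thick complement} if, for each $R>0$, the probabilities $\hat P_x[\tau\le\dl(x)^2]$, $x\in\Om\cap B(0,R)$, are bounded away from zero.
\item[(ii)] $\Om$ satisfies the \emph{uniform exterior cone condition} if there are $\gamma,\ell>0$ with the following property: for each $y\in\partial\Om$ there is $z\in B(y,\ell)$ such that the convex hull of $\{y\}\cup B(z,\gamma)$ does not meet $\Om$.
\item[(iii)] $\Om$ satisfies the \emph{exterior star condition} if $\partial\Om$ is covered, up to a polar set, by countably many compact sets $K_j\subset B(z_j,\ell_j)\setminus\Om$, where $K_j$ is star-shaped with respect to $B(z_j,\gamma_j)$, $\sup_j\ell_j<\infty$, and
\begin{equation}\label{eq:sum}
\sum_j\ell_j^{(d-2)^+}\gamma_j^{-1}e^{-|z_j|}<\infty.
\end{equation}
\end{enumerate}
\end{dfn}
Condition (i) is a local probabilistic form of the capacity density condition. Bounded Lipschitz domains satisfy (ii). So do all domains with the uniform exterior ball condition, for which one takes $\ell=\gamma$.

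\begin{thm}\label{th:main}
Let $\Om\ne\R^d$ be any domain in $\R^d$ and let $a,b\in\Om$.
\begin{enumerate}
\item[\rm(1)] We have $V(1_U)\ge\Lambda$. If $\Om$ is regular, then
\[
V(1_U)=\Lambda,
\]
so that $1_U\in BV(W)$ if and only if $\Lambda<\infty$.
\item[\rm(2)] Suppose that $1_U\in BV(W)$. Then $\nu$ is carried by $\partial'U$, and \eqref{eq:sk} holds with
\begin{equation}\label{eq:tent}
\sg=\frac{g_\tau\,n}{\sqrt{\tau(1-\tau)}}\qquad\nu\text{-a.e.},
\end{equation}
where $n=n(w)$ is a unit vector in $\R^d$. If in addition $\Om$ has thick complement, then $\cp(\partial U\setminus\partial'U)=0$.
\item[\rm(3)] Under the exterior star condition, $1_U\in BV(W)$, and $\mu$-almost every path contained in $\overline\Om$ belongs to $U$. The uniform exterior cone condition implies both the exterior star condition and thickness of the complement, and hence all the conclusions of {\rm(2)}.
\item[\rm(4)] Let $\Om\subset\R^2$ be bounded and simply connected, and let $\phi$ map the unit disc conformally onto $\Om$. Then $\Om$ has thick complement, and $1_U\in BV(W)$ if and only if
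\begin{equation}\label{eq:hardy}
\sup_{0<r<1}\int_0^{2\pi}\frac{d\theta}{|\phi'(re^{i\theta})|}<\infty.
\end{equation}
\end{enumerate}
\end{thm}
In \cite{HU} the state space is the set of all paths in $\overline\Om$. In case (3) it differs from $U$ by a null set, and our proof of the capacity statement applies to it unchanged. Thus Theorem~\ref{th:main} contains the main theorem of \cite{HU}.

\section{Estimates for pinned Brownian motion near the boundary}
The letters $c$ and $C$ stand for positive constants that may change from line to line. We recall that for a stopping time $T$ and a nonnegative functional $\Phi$ of the path up to time $T$,
\begin{equation}\label{eq:ac}
\E[\Phi;\ T<1]=p_1(a,b)^{-1}\hat E_a[\Phi\,p_{1-T}(\om_T,b);\ T<1].
\end{equation}

\begin{lmm}\label{lem:M}
Let $\Om$ be regular and put $u(1,b)=1$. Then $u$ is continuous on $([0,1)\times\R^d)\cup\{(1,b)\}$. The process $M_t=u(t\wedge\tau,w_{t\wedge\tau})$, $t\in[0,1]$, is a continuous martingale with $M_1=1_U$ and $d\la M\ra_t=1_{\{t<\tau\}}|\nabla_xu(t,w_t)|^2\,dt$.
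\end{lmm}
\begin{proof}
We have $p_t^\Om(x,b)\le(\pi t)^{-d/2}\hat P_x[\tau>t/2]$, and this tends to zero as $x$ approaches a regular boundary point. This gives continuity for $t<1$. The number $u(t,x)$ is the probability that a bridge of duration $1-t$ from $x$ to $b$ stays in $\Om$, so it tends to $1$ as $(t,x)\to(1,b)$. The Markov property gives $M_t=\E[1_U\mid\cB_t]$, and It\^o's formula on compact subsets of $[0,1)\times\Om$ gives the quadratic variation.
\end{proof}

For the next three statements, fix $R>0$ and put
\[
N_r=\{x\in\Om\mid\dl(x)\le r,\ |x|\le R\}.
\]

\begin{lmm}\label{lem:thick}
If $\Om$ has thick complement, then $\Om$ is regular. Moreover, for each $t_*<1$ there are $c_1,r_1>0$ with $t_*+r_1^2<1$ and the following property. Started from $x\in N_{r_1}$ at a time $t\le t_*$, the pinned motion leaves $\Om$ by time $t+\dl(x)^2$ with probability at least $c_1$.
\end{lmm}
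\begin{proof}
Let $y\in\partial\Om$ and $s\le1$. If $|\om_s-y|\le\sqrt s$, then either $\om_s\notin\Om$ or $0<\dl(\om_s)^2\le s$. So the $\hat P_y$-probability of visiting $\R^d\setminus\Om$ during $[s,2s]$ is bounded below independently of $s$. By Blumenthal's law, $y$ is regular.

Let $r=\dl(x)$ satisfy $r^2\le(1-t_*)/2$. Over a time interval of length $r^2$, the pinned motion has density $p_{1-t-r^2}(\om_{r^2},b)/p_{1-t}(x,b)$ with respect to $\hat P_x$. This density is bounded below on $\{|\om_{r^2}-x|\le1\}$, uniformly in $t\le t_*$ and $|x|\le R$. The probability of the complementary event tends to zero with $r$. The second claim now follows from Definition~\ref{def}~(i).
\end{proof}

The pointwise bound $u\le C\dl$ is false for rough domains. The next proposition is an averaged substitute for it.

\begin{prp}\label{prop:ratio}
Suppose that $\Om$ has thick complement, and let $0<t_1<t_2<1$. There are $r_1,C>0$ such that, for every stopping time $T$,
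\[
\E\left[\frac{M_T}{\dl(w_T)};\ t_1\le T\le t_2,\ T<\tau,\ w_T\in N_{r_1}\right]\le C\Lambda.
\]
\end{prp}
\begin{proof}
Take $c_1,r_1$ from Lemma~\ref{lem:thick} with $t_*=t_2$, and call the displayed event $A$. On $A$, put $r=\dl(w_T)$, $\lm=\sqrt{c_1/2}\,M_T/r>0$, and
\[
T'=\inf\{t\in[T,\tau\wedge(T+r^2))\mid|\nabla_xu(t,w_t)|>\lm\}.
\]
Off $A$, put $T'=\infty$. Then $T'$ is a stopping time. With $S=T'\wedge(T+r^2)$, Lemma~\ref{lem:M} gives
\[
\E[(M_S-M_T)^2\mid\cB_{T+}]\le\lm^2r^2=\frac{c_1}2M_T^2\qquad\text{on }A.
\]
On the event $\{T'=\infty,\ \tau\le T+r^2\}$ we have $M_S=0$, so this event has conditional probability at most $c_1/2$. By Lemma~\ref{lem:thick}, $\mu[T'<\infty\mid\cB_{T+}]\ge c_1/2$ on $A$. When $T'<\infty$, we have $Z_{T'}\ge\sqrt{t_1(1-t_2-r_1^2)}\,\lm$. Therefore $\Lambda\ge\E[Z_{T'}]\ge c\,\E[\lm;A]$.
\end{proof}

Let $A_r(s,t)$ be the set of $w\in U$ that visit $N_r$ during $[s,t]$.

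\begin{prp}\label{prop:two}
Suppose that $\Om$ has thick complement and $\Lambda<\infty$. Let $0<t_1<t_2<t_3<t_4<1$ and let $K\subset\Om$ be compact. Then, as $r\to0$,
\begin{gather}
\mu[A_r(t_1,t_2)\cap\{w_{t_2}\in K\}\cap A_r(t_3,t_4)]=O(r^2),\label{eq:two}\\
\mu[w_t\in N_r\text{ for all }t\in[t_1,t_2]]=O(r^2).\label{eq:stay}
\end{gather}
\end{prp}
\begin{proof}
For $0<s<t<1$, let $T$ be the first time $t'\ge s$ with $\dl(w_{t'})\le r$ and $|w_{t'}|\le R$. Proposition~\ref{prop:ratio} shows that, for small $r$,
\begin{equation}\label{eq:one}
\mu[A_r(s,t)]=\E[M_T;\ T\le t,\ T<\tau]\le Cr.
\end{equation}
Consider the pinned motion started from $y$ at time $t_3$. Let $v(y)$ be $p_{1-t_3}(y,b)$ times the probability that it stays in $\Om$ and visits $N_r$ by time $t_4$. The interior parabolic Harnack inequality gives $p^\Om_{t_3-t_2}(x,y)\le Cp^\Om_{t_3}(a,y)$ for $x\in K$, with $C$ independent of $y\in\Om$. Hence, for $x\in K$,
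\[
\int p^\Om_{t_3-t_2}(x,y)v(y)\,dy\le C\mu[A_r(t_3,t_4)]\le Cr\,p^\Om_{1-t_2}(x,b).
\]
The last step uses \eqref{eq:one} and $\inf_Kp^\Om_{1-t_2}(\cdot,b)>0$. By the Markov property at $t_2$, the left side of \eqref{eq:two} is at most $Cr\,\mu[A_r(t_1,t_2)]\le Cr^2$.

Applying Lemma~\ref{lem:thick} at the times $t_1+kr^2$ bounds the left side of \eqref{eq:stay} by $(1-c_1)^{\lfloor(t_2-t_1)/r^2\rfloor}$.
\end{proof}

Next we treat a single obstacle by dilating it. The argument is a probabilistic analogue of the Rellich identity, which Jerison and Kenig~\cite{JK} used to prove Dahlberg's theorem~\cite{Da} that the Poisson kernel of a Lipschitz domain is square integrable.

\begin{prp}\label{prop:star}
Let $K\subset B(z,\ell)\setminus\Om$ be compact and star-shaped with respect to $B(z,\gamma)$, where $\ell\le\ell_0$. Put $F_K(w)=\min_t\dist(w_t,K)$. Then
\[
\limsup_{r\to0}\frac1r\,\mu[0<F_K\le r]\le C\ell^{(d-2)^+}\gamma^{-1}e^{-|z|},
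\]
where $C$ depends only on $\Om$, $a$, $b$ and $\ell_0$.
\end{prp}
\begin{proof}
For $\lm\ge1$, let $K^\lm=z+\lm(K-z)$ and $Q(\lm)=p_1(a,b)\,\mu[w\text{ hits }K^\lm]$. If $\lm>1$, $y\in K$ and $|v|\le(\lm-1)\gamma$, then
\[
z+\frac{y+v-z}\lm=\frac1\lm\,y+\Bigl(1-\frac1\lm\Bigr)\Bigl(z+\frac v{\lm-1}\Bigr)\in K.
\]
Thus $K^{1+r/\gamma}$ contains the closed $r$-neighborhood of $K$, and
\begin{equation}\label{eq:Q}
p_1(a,b)\,\mu[0<F_K\le r]\le Q(1+r/\gamma)-Q(1).
\end{equation}
Put $q(t,x,y)=p_t(x,y)-p_t^{\R^d\setminus K}(x,y)$. Brownian scaling gives
\begin{equation}\label{eq:scale}
Q(\lm)=\lm^{-d}\,q\Bigl(\lm^{-2},\,z+\frac{a-z}\lm,\,z+\frac{b-z}\lm\Bigr).
\end{equation}

Let $2\alpha=\dl(a)\wedge\dl(b)$, and let $\eta$ be the hitting time of $K$. For $t\le1$, $x\in B(a,\alpha)$ and $y\in B(b,\alpha)$,
\begin{align*}
0\le q(t,x,y)&=\hat E_x[p_{t-\eta}(\om_\eta,y);\ \eta<t]\\
&\le\hat P_x[\eta<\infty]\sup_{s\le1,\ x'\in K}p_s(x',y)\le C\ell^{(d-2)^+}e^{-2|z|}.
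\end{align*}
Here we used $\hat P_x[\eta<\infty]\le(\ell/\alpha)^{d-2}$ for $d\ge3$, and $|x'-y|\ge\max\{\alpha,|z|-C\}$. For $x,y\notin K$, the function $q$ solves $\partial_tq=\frac14(\Delta_x+\Delta_y)q$. By interior estimates for this equation, its first derivatives at $(1,a,b)$ obey the same bound. Then \eqref{eq:scale} yields $|Q'(1)|\le C(1+|z|)\ell^{(d-2)^+}e^{-2|z|}$, and the claim follows from \eqref{eq:Q}.
\end{proof}

For the last estimate, let $\Om\subset\R^2$ be bounded and simply connected. Put
\[
G(x)=\int_0^\infty p_t^\Om(x,b)\,dt,\qquad D_r=\{G>r\}\quad(r\ge0).
\]
The Green function $G$ is continuous as a map from $\R^2$ to $[0,\infty]$. We have $D_0=\Om$, and $D_r$ is a Jordan domain with analytic boundary for $r>0$. We use the theorem of Cranston and McConnell~\cite{CM}: if $h$ is positive and harmonic in a planar domain, then the expected lifetime of the Brownian $h$-process is at most an absolute constant times the area of that domain.

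\begin{lmm}\label{lem:green}
In this setting there are $c,C,r_0>0$ with $2r_0<G(a)\wedge1$ such that, whenever $0\le r\le r_0$ and $r<G(x)<2r_0$,
\begin{align}
p_t^{D_r}(x,b)&\le C(G(x)-r),&&t>0,\label{eq:up}\\
p_t^{D_r}(x,y)&\ge c(G(x)-r),&&t\in[\tfrac14,\tfrac34],\ y\in\{a,b\}.\label{eq:low}
\end{align}
\end{lmm}
\begin{proof}
The compact set $K=\{G\ge2r_0\}$ has $a$ and $b$ in its interior. Let $\eta$ be its hitting time, and let $S_r$ be the exit time from $D_r$. Optional stopping and the strong Markov property give, for $y\in\{a,b\}$,
\[
\hat P_x[\eta<S_r]=\frac{G(x)-r}{2r_0-r},\qquad
p_t^{D_r}(x,y)=\hat E_x[p^{D_r}_{t-\eta}(\om_\eta,y);\ \eta<t\wedge S_r].
\]
Since $p_s(x',b)$ is bounded for $s>0$ and $x'\in\partial K$, we get \eqref{eq:up}.

Conditioned on $\{\eta<S_r\}$, the motion up to time $\eta$ is an $h$-process in a component of $\{r<G<2r_0\}$, with $h=G-r$. The area of $\{0<G<2r_0\}$ tends to zero with $r_0$. So we can fix $r_0$ such that the conditional mean of $\eta$ is at most $1/16$ for all $r$ and $x$. Then $\eta\le1/8$ with conditional probability at least $1/2$. Moreover, $p_s^{D_r}(x',y)\ge p_s^{D_{r_0}}(x',y)\ge c$ for $s\in[1/8,3/4]$ and $x'\in K$. This proves \eqref{eq:low}.
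\end{proof}

\section{Proof of Theorem~\ref{th:main}}
The upper bounds in (1) and (4) both come from the following lemma.

\begin{lmm}\label{lem:upper}
Let $\psi\colon([0,1)\times\R^d)\cup\{(1,b)\}\to[0,1]$ be continuous. Assume that $\psi(1,b)=1$, that $\psi(t,x)>0$ exactly when $x\in\Om$, and that $\psi$ is $C^1$ on $\{0<\psi<1\}$. Put
\[
I=\min_t\psi(t,w_t),\quad T_r=\inf\{t\mid\psi(t,w_t)\le r\},\quad Z^\psi_t=\sqrt{t(1-t)}\,|\nabla_x\psi(t,w_t)|.
\]
Suppose that $0<r_0<\psi(0,a)$, $L<\infty$, and
\begin{equation}\label{eq:hyp}
\E[Z^\psi_{T_r};\ r'<I\le r]\le L(r-r')\qquad\text{for }0<r'<r\le r_0.
\end{equation}
Then $V(1_U)\le L$.
\end{lmm}
\begin{proof}
Let $0<2\eps<r_0$. Take a nondecreasing $C^1$ function $f$ that equals $0$ on $[0,\eps]$ and $1$ on $[2\eps,1]$. Then $\tilde\psi=f\circ\psi$ is $C^1$ on $[0,1)\times\R^d$ and equals $1$ near $(1,b)$. Hence $\rho=f(I)=\min_t\tilde\psi(t,w_t)$ is locally Lipschitz on $W$.

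Let $\theta=T_I<1$ be the first time at which $I$ is attained, and put $\xi=g_\theta\nabla_x\tilde\psi(\theta,w_\theta)\in H_0$. For $h\in H_0$ and $s\in\R$, we have $\rho(w+sh)\le\tilde\psi(\theta,w_\theta+sh(\theta))$, with equality at $s=0$. Therefore $\partial_h\rho=\la\xi,h\ra_{H_0}$ wherever the left side exists.

Let $I_k=2^{-k}\lceil2^kI\rceil$. Then $I_k\downarrow I$, and $T_{I_k}\uparrow\theta$ by continuity. Fatou's lemma and \eqref{eq:hyp} give
\[
\E|\xi|_{H_0}\le\liminf_{k\to\infty}\E\bigl[f'(I_k)Z^\psi_{T_{I_k}};\ \eps<I_k<2\eps\bigr]
\le L\lim_{k\to\infty}\sum_j2^{-k}f'(j2^{-k})=L.
\]
On each line parallel to $h\in W^*$, the function $\rho$ is bounded and locally absolutely continuous. One-dimensional Gaussian integration by parts on these lines gives $\E[\rho\,\nabla^*Y]=\E\la\xi,Y\ra_{H_0}$. Thus $V(\rho)\le L$. Since $U=\{I>0\}$, we have $\rho\to1_U$ as $\eps\to0$, and the lemma follows.
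\end{proof}

\paragraph{The surface measure and the normal.}
Assume that $1_U\in BV(W)$. Let $h\in H_0$ be piecewise linear and vanish on a closed interval $J$. For $F\in\cF C_b^1$ and any bounded Borel function $\Phi$ of $w|_J$,
\begin{equation}\label{eq:local}
\E[1_U\Phi\,(F\hat h-\partial_hF)]=\int\Phi F\la h,\sg\ra_{H_0}\,d\nu.
\end{equation}
Indeed, if $\Phi$ is a $C_b^1$ function of finitely many $w_t$ with $t\in J$, then $\partial_h\Phi=0$ and this is \eqref{eq:ibp}. The monotone class theorem gives the general case.

Let $s\in(0,1)$ be rational and $J=[s,1]$. Let $\Phi$ be the indicator of the event that $w_t\notin\Om$ for some $t\in J$. The left side of \eqref{eq:local} vanishes for every $F$, so $\Phi\la h,\sg\ra_{H_0}=0$ $\nu$-a.e. Using a countable dense family of such $h$, we see that $\sg(w)$ is affine on $[0,s]$ for $\nu$-a.e.\ $w$ with $\Phi(w)=1$. The same argument applies with $[0,s]$ and $[s,1]$ interchanged.

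For $w\in\partial U$, let $\tau'$ be the last time at which $w$ lies in $\partial\Om$, so that $0<\tau\le\tau'<1$. We have shown that, $\nu$-a.e., $\sg$ is affine on $[0,\tau']$ and on $[\tau,1]$. If $\tau<\tau'$, then $\sg$ is affine on $[0,1]$ and hence zero, which contradicts $|\sg|_{H_0}=1$. So $\tau=\tau'$ $\nu$-a.e. This proves that $\nu$ is carried by $\partial'U$ and that \eqref{eq:tent} holds.

\paragraph{The inequality $V(1_U)\ge\Lambda$.}
We may still assume that $1_U\in BV(W)$. Fix $t\in(0,1)$ and a compact set $K\subset\Om$. Let $\Phi$ be bounded, $\cB_t$-measurable, and zero outside $\{t<\tau,\ w_t\in K\}$. We claim that
\begin{equation}\label{eq:CO}
\E\bigl[\Phi\sqrt{t(1-t)}\,\nabla_xu(t,w_t)\bigr]=\int\Phi\,\sqrt{\frac{t(1-\tau)}{(1-t)\tau}}\;n\,d\nu.
\end{equation}
This is an identity of Clark--Ocone type; see Pratelli and Trevisan~\cite{PT} for such formulas for general BV functions. We prove it directly.

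Let $e\in\R^d$ and $s\in(t,1)$. Let $h_s\in H_0$ vanish on $[0,t]$, equal $e$ at $s$, and be affine on $[t,s]$ and on $[s,1]$. Given $\cB_t$, the variable $w_s$ is Gaussian with some mean $m$ and with covariance $v$ times the identity, where $v=(s-t)(1-s)/(1-t)$. Moreover,
\[
\hat h_s=e\cdot\Bigl(\frac{w_s-w_t}{s-t}-\frac{b-w_s}{1-s}\Bigr)=\frac{e\cdot(w_s-m)}v.
\]
Take $\chi\in C_c^\infty(\Om)$ equal to $1$ near $K$. On $\{\Phi\ne0\}$, the variable $\E[1_U\mid\cB_s]=u(s,w_s)1_{\{s<\tau\}}$ equals $(\chi u)(s,w_s)$ unless the path moves a fixed distance during $[t,s]$. The latter event has probability $O(e^{-c/(s-t)})$, while $\|\hat h_s\|_{L^2}=|e|v^{-1/2}$. Gaussian integration by parts in $w_s$ therefore gives, as $s\downarrow t$,
\[
\E[1_U\Phi\hat h_s]=\E[\Phi\,e\cdot\nabla_x(\chi u)(s,w_s)]+o(1)\longrightarrow\E[\Phi\,e\cdot\nabla_xu(t,w_t)].
\]
On the other hand, by \eqref{eq:local} and \eqref{eq:tent},
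\[
\E[1_U\Phi\hat h_s]=\int\Phi\,\frac{n\cdot h_s(\tau)}{\sqrt{\tau(1-\tau)}}\,d\nu.
\]
On $\{t<\tau<1\}$ we have $|h_s(\tau)|\le|e|(1-\tau)/(1-s)$ and $h_s(\tau)\to e(1-\tau)/(1-t)$. Dominated convergence now proves \eqref{eq:CO}.

The square root on the right of \eqref{eq:CO} is at most $1$ when $t<\tau$. Let $A\in\cB_t$. In the $i$th component of \eqref{eq:CO}, take for $\Phi$ the $i$th component of
\[
1_{A\cap\{t<\tau,\,w_t\in K\}}\,\frac{\nabla_xu}{|\nabla_xu|}(t,w_t),\qquad\text{with }0/0=0.
\]
Summing over $i$ and letting $K$ increase to $\Om$, we obtain
\[
\E[Z_t;A]\le\nu(A),\qquad A\in\cB_t.
\]
For a stopping time $T$, put $T^{(k)}=2^{-k}(\lfloor2^kT\rfloor+1)$. The events $\{T^{(k)}=t\}\in\cB_t$ are disjoint, so $\E[Z_{T^{(k)}}]\le\nu(W)$. Since $Z$ is right-continuous, Fatou's lemma gives $\E[Z_T]\le\nu(W)=V(1_U)$.

\paragraph{The inequality $V(1_U)\le\Lambda$.}
Let $\Om$ be regular and $\Lambda<\infty$. By Lemma~\ref{lem:M}, we may take $\psi=u$ in Lemma~\ref{lem:upper}, and then $I=\min_tM_t$. We use the gambler's ruin computation that underlies Williams' decomposition of a path at its minimum~\cite{Wi}.

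Let $0<r'<r\le r_0<u(0,a)$. On $\{T_r<\infty\}$ we have $T_r<\tau\wedge1$ and $M_{T_r}=r$. After time $T_r$, the martingale either reaches $r'$ or ends at $1$ without doing so. By optional stopping, the second case has conditional probability $(r-r')/(1-r')$. Hence
\[
\E[Z_{T_r};\ r'<I\le r]=\frac{r-r'}{1-r'}\,\E[Z_{T_r}]\le\frac\Lambda{1-r_0}(r-r').
\]
Lemma~\ref{lem:upper} gives $V(1_U)\le\Lambda/(1-r_0)$. Letting $r_0\to0$ completes the proof of (1).

\paragraph{The capacity of multiple contacts.}
Assume that $1_U\in BV(W)$ and that $\Om$ has thick complement. Then $\Lambda<\infty$ by (1). We use a logarithmic cutoff, as in \cite[Section~4]{HU}. Let $F\ge0$ be a Lipschitz function on $W$ such that
\begin{equation}\label{eq:r2}
\mu[U\cap\{F\le r\}]=O(r^2)\qquad(r\to0).
\end{equation}
The function $f_\eps=\min\{1,\log^+(\eps/F)/\log(1/\eps)\}$ equals $1$ on the open set $\{F<\eps^2\}$. It belongs to $\cF$ by Theorem~\ref{th:ES}. Summing \eqref{eq:r2} over dyadic ranges of $F$, we get
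\[
\cE(f_\eps,f_\eps)+\int_Uf_\eps^2\,d\mu
\le\frac C{\log^2(1/\eps)}\int_{U\cap\{\eps^2\le F\le\eps\}}F^{-2}\,d\mu+C\eps^2
\le\frac C{\log(1/\eps)}.
\]
Thus $\cp(\overline U\cap\{F=0\})=0$.

Let $\dl_R$ be the distance to $\partial\Om\cap B(0,R-1)$, where $R$ is an integer so large that this set is nonempty. For rationals $0<t_1<t_2<t_3<t_4<1$ and $K$ in a countable compact exhaustion of $\Om$, consider
\[
F_1=\min_{t\in[t_1,t_2]}\dl_R(w_t)+\dist(w_{t_2},K)+\min_{t\in[t_3,t_4]}\dl_R(w_t),\qquad
F_2=\max_{t\in[t_1,t_2]}\dl_R(w_t).
\]
Both satisfy \eqref{eq:r2}, by Proposition~\ref{prop:two} applied to a compact neighborhood of $K$ in $\Om$. Suppose that a path in $\overline\Om$ lies in $\partial\Om$ at two times $s<s'$. If it enters $\Om$ between these times, then one of the functions $F_1$ vanishes at it. Otherwise one of the functions $F_2$ does. Countable subadditivity gives $\cp(\partial U\setminus\partial'U)=0$, which completes the proof of (2).

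\paragraph{Exterior stars and cones.}
Assume the exterior star condition, and put $F=\min_{j\le m}F_{K_j}$. By Theorem~\ref{th:ES} and the chain rule,
\[
V(\min\{F/r,1\})\le\frac1r\,\mu[0<F\le r]\le\sum_{j\le m}\frac1r\,\mu[0<F_{K_j}\le r].
\]
Let $r\to0$. By Proposition~\ref{prop:star} and \eqref{eq:sum}, $V(1_{\{F>0\}})$ is bounded independently of $m$. A path outside $U$ hits $\partial\Om$, and $\mu$-almost no path hits a given polar subset of $\partial\Om$. So $1_{\{F>0\}}\to1_U$ a.e.\ as $m\to\infty$, and therefore $1_U\in BV(W)$.

Almost surely on $\{\tau<1\}$, the point $w_\tau$ lies in some $K_j$. It is then the vertex of an open truncated cone contained in $K_j$, and this cone is disjoint from $\overline\Om$. By \eqref{eq:ac}, the strong Markov property and Blumenthal's law, the path enters the cone immediately after $\tau$. Hence almost every path in $\overline\Om$ belongs to $U$.

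Now assume the uniform exterior cone condition. We group the cones into star-shaped sets, a classical device in the theory of Sobolev spaces (see \cite[Section~1.1]{Ma}). Choose a lattice that meets every ball of radius $\gamma/2$. For a lattice point $z$, consider the convex hulls of $\{y\}\cup B(z,\gamma/2)$ with $y\in B(z,\ell+\gamma)$, and let $K_z$ be the union of those that do not meet $\Om$. Each nonempty $K_z$ is a compact subset of $B(z,\ell+\gamma)\setminus\Om$ and is star-shaped with respect to $B(z,\gamma/2)$. These sets cover $\partial\Om$, and $\sum_ze^{-|z|}<\infty$. So the exterior star condition holds.

Finally, let $x\in\Om\cap B(0,R)$. The cone at a boundary point nearest to $x$ contains a ball of radius $c\dl(x)$ inside $B(x,2\dl(x))$, where $c$ depends only on $\Om$ and $R$. Thus $\hat P_x[\om_{\dl(x)^2}\notin\Om]$ is bounded below, and the complement is thick. This proves (3).

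\paragraph{Planar domains.}
Let $\Om$ be as in (4). With a probability that is positive and independent of $x$, Brownian motion from $x$ makes a loop around $B(x,\dl(x))$ before time $\dl(x)^2$. Such a loop meets the connected unbounded set $\R^2\setminus\Om$. Hence the complement is thick.

Condition \eqref{eq:hardy} is unchanged when $\phi$ is composed with an automorphism of the disc, so we may assume $\phi(0)=b$. Then $G(\phi(\zeta))=\pi^{-1}\log(1/|\zeta|)$. With $ds$ denoting arc length,
\[
J(r):=\int_{\partial D_r}|\nabla_xG|^2\,ds=\frac{e^{\pi r}}{\pi^2}\int_0^{2\pi}\frac{d\theta}{|\phi'(e^{-\pi r+i\theta})|}.
\]
So \eqref{eq:hardy} holds if and only if $J$ is bounded on $(0,r_0]$, where $r_0$ is taken from Lemma~\ref{lem:green}. As before, $S_r$ is the exit time from $D_r$.

Suppose that $J$ is bounded on $(0,r_0]$. Under $\hat P_b$, the law of $\om_{S_r}$ is $\frac12|\nabla_xG|\,ds$. Harnack's inequality in $D_{r_0}$ gives $\hat E_a|\nabla_xG(\om_{S_r})|\le CJ(r)$. Take $\psi=G\wedge1$ in Lemma~\ref{lem:upper}. By \eqref{eq:ac}, the strong Markov property and \eqref{eq:up}, we have for $0<r'<r\le r_0$
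\begin{align*}
\E[Z^\psi_{T_r};\ r'<I\le r]
&\le p_1(a,b)^{-1}\hat E_a\bigl[|\nabla_xG(\om_{S_r})|\,p^{D_{r'}}_{1-S_r}(\om_{S_r},b);\ S_r<1\bigr]\\
&\le CJ(r)(r-r').
\end{align*}
Hence $1_U\in BV(W)$.

Conversely, suppose that $1_U\in BV(W)$, so that $\Lambda<\infty$. Since $\partial D_r$ is smooth, the law of $(S_r,\om_{S_r})$ under $\hat P_a$ is $\frac12\partial_np_t^{D_r}(a,y)\,dt\,ds(y)$, where $\partial_n$ is the inward normal derivative in $y$. Apply Proposition~\ref{prop:ratio} with $T=S_r$, $t_1=1/4$, $t_2=3/4$, and with $R$ such that $\Om\subset B(0,R)$. For small $r$ we have $\partial D_r\subset N_{r_1}$, and \eqref{eq:ac} turns the conclusion into
\[
\int_{1/4}^{3/4}\int_{\partial D_r}\partial_np_t^{D_r}(a,y)\,\frac{p^\Om_{1-t}(y,b)}{\dl(y)}\,ds(y)\,dt\le C\Lambda.
\]
By \eqref{eq:low}, we have $\partial_np_t^{D_r}(a,y)\ge c|\nabla_xG(y)|$ and $p^\Om_{1-t}(y,b)\ge cG(y)$. For small $r$, the function $G$ is positive and harmonic in the open disc of radius $\dl(y)$ about $y\in\partial D_r$, so $|\nabla_xG(y)|\le2G(y)/\dl(y)$. It follows that $J(r)\le C\Lambda$ for all small $r$. This proves (4), and the proof of Theorem~\ref{th:main} is finished.\qed

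\section{Concluding remarks}
\begin{enumerate}
\item Both behaviors occur among domains with an inward cusp. For $\beta\ge0$ and $|\zeta|<1$, put
\[
\phi_\beta(\zeta)=(1-\zeta)^2s^\beta,\qquad s=\beta+1-\log(1-\zeta).
\]
The variable $s$ lies in the convex set $\{\operatorname{Re}s>\beta,\ |\operatorname{Im}s|<\pi/2\}$. On this set, the function $\log\phi_\beta=2\beta+2-2s+\beta\log s$ is injective, because its derivative in $s$ has negative real part. Its imaginary part lies in $(-\pi,\pi)$. Hence $\phi_\beta$ is univalent. Its image is a bounded domain with interior angle $2\pi$ at the origin, and for $\beta=0$ it is a cardioid. Since
\[
\phi_\beta'(\zeta)=-(1-\zeta)s^\beta(2-\beta/s),
\]
Theorem~\ref{th:main}~(4) shows that $1_U\in BV(W)$ if and only if $\beta>1$.

\item Let $d\ge4$ and write $x=(x',x_d)$. Let $\varphi\colon[1,2)\to[0,\infty)$ be convex and vanish only at $1$, and put
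\[
\Om=\{|x|<2\}\setminus\{x\mid1\le x_d<2,\ |x'|\le\varphi(x_d)\}.
\]
The tip of the spike need not be regular. Hino~\cite[Section~3]{Hi} proved that the indicator of the set of paths in $\overline\Om$ is locally BV on the classical Wiener space, and suggested that it is in general not BV. In fact it always is.

\begin{thm}
This domain satisfies the exterior star condition. The indicator of the set of paths in $\overline\Om$ is a BV function, both on $W$ and on the classical Wiener space of paths starting at $0$.
\end{thm}
\begin{proof}
Define $s_0\in(1,2)$ by $s_0^2+\varphi(s_0)^2=4$, and let $L\ge1$ be a Lipschitz constant for $\varphi$ on $[1,s_0]$. Put $\varphi_j=\varphi(s_j)$ and $s_{j+1}=s_j-\varphi_j/(4L)$. Then $s_j\downarrow1$ and $\sum_j\varphi_j\le4L$. Let
\[
K_j=\{x\mid s_{j+1}\le x_d\le s_j,\ |x'|\le\varphi(x_d)\},
\]
and put $z_j=(0,(s_j+s_{j+1})/2)$, $\gamma_j=\varphi_j/(8L)$ and $\ell_j=2\varphi_j$. On $[s_{j+1},s_j]$ we have $\frac34\varphi_j\le\varphi\le\varphi_j$. If $x\in K_j$, $z\in B(z_j,\gamma_j)$ and $y=(1-\theta)x+\theta z$ with $\theta\in[0,1]$, then
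\[
|y'|\le\varphi(x_d)-\tfrac58\theta\varphi_j\le\varphi(x_d)-\tfrac14\theta\varphi_j\le\varphi(y_d).
\]
So $K_j$ is star-shaped with respect to $B(z_j,\gamma_j)$. Since $d\ge4$,
\[
\sum_j\ell_j^{d-2}\gamma_j^{-1}\le C\sum_j\varphi_j^{d-3}<\infty.
\]
The rest of $\partial\Om$ consists of the tip, which is polar, and a part of the sphere $\{|x|=2\}$. The sphere is covered by the finitely many sets $K_z$ that Section~4 provides for the domain $\{|x|<2\}$. Thus Theorem~\ref{th:main}~(3) applies.

For paths on $[0,t_0]$ with a free endpoint, use $q(t,x)=\hat P_x[\eta\le t]$ in the proof of Proposition~\ref{prop:star}. This function solves the heat equation off $K$ and is at most $C\ell^{d-2}$ for $x$ near $0$. The probability of hitting $K^\lm$ is $q(\lm^{-2}t_0,z-z/\lm)$, whose derivative at $\lm=1$ is $O(\ell^{d-2})$ for bounded $z$. So Proposition~\ref{prop:star} holds for all the sets above, and the first two paragraphs of the proof of (3) apply as they stand.
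\end{proof}

\item For a regular domain with $\Lambda<\infty$, the vector $n$ in \eqref{eq:tent} can be recovered from the interior. By Section~4 there are discrete-valued stopping times $T_k$ with $\E[Z_{T_k}]\to\nu(W)$. Formula \eqref{eq:CO} writes $\E[Z_{T_k}]$ as the $\nu$-integral of a function bounded by $1$, and this function must tend to $1$ in $\nu$-measure. Hence $T_k\to\tau$ and $(\nabla_xu/|\nabla_xu|)(T_k,w_{T_k})\to n$ in $\nu$-measure.

\item For irregular domains we have shown that $\Lambda<\infty$ is necessary and that the exterior star condition is sufficient. We have not proved $V(1_U)=\Lambda$ for them, because Lemma~\ref{lem:upper} needs the continuity of $u$. Also, as in \cite{HU,Hi}, the space $\cF$ is the closure of the cylindrical functions, and we do not address whether it is the maximal Sobolev space on $U$.
\end{enumerate}

\end{document}
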